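\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{example}[lemma]{Example}
\newcommand{\qed}{\rule{2mm}{2mm}\medskip}
\newenvironment{proof}{\noindent{\bf Proof:}~}{~\qed}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wt}{\operatorname{wt}}
\begin{document}

\title{A Short Proof that Tight Heffter Arrays Exist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Archdeacon, Boothby and Dinitz proved that a tight Heffter array $H(m,n)$ exists whenever $m,n\ge3$, that it can be taken to be integer exactly when $mn\equiv0,3\pmod4$, and that it can be taken to be shiftable exactly when $m$ and $n$ are even. Their proof uses twenty-one parametrized constructions, whose verification was generated by computer. We give a self-contained proof that uses two constructions and can be checked by hand. Arrays with three rows come from a greedy choice of signs. All other arrays come from stretching one of six small arrays, or the empty array, and attaching strips of width four. The integer and non-integer cases are treated together.
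\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A (tight) {\em Heffter array} $H(m,n)$ is an $m\times n$ array over $\ZZ_{2mn+1}$ that contains exactly one of $x$ and $-x$ for each $x\ne0$, and in which every {\em line} (row or column) has sum $0$. Archdeacon \cite{A} introduced these arrays, along with a version having empty cells, as a way to biembed complete graphs on surfaces. See \cite{DM} for an application of the arrays $H(3,n)$, and \cite{PD} for a survey. Our only concern here is existence.

Write $[p,q]$ for the set of integers from $p$ to $q$. The {\em support} of an array of integers is the multiset of absolute values of its entries. The array is {\em zero-sum} if every line has sum $0$ in $\ZZ$, and {\em shiftable} if every line has as many positive entries as negative ones. The array $B\pm f$ is obtained from $B$ by increasing every absolute value by $f$ and keeping the signs; when $B$ is shiftable this changes no line sum. An {\em integer} $H(m,n)$ is a zero-sum $m\times n$ array with support $[1,mn]$, and a shiftable integer $H(m,n)$ is denoted by $H_s(m,n)$. The necessary conditions are those of \cite{ABD}.

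\begin{lemma}\label{necessary}
An integer $H(m,n)$ can exist only if $mn\equiv0,3\pmod4$, and an $H_s(m,n)$ only if $m$ and $n$ are even.
\end{lemma}

\begin{proof}
The entries of an integer $H(m,n)$ add up to $0$, so $1+2+\dots+mn$ is even, which means that $mn\equiv0,3\pmod4$. Each line of an $H_s(m,n)$ has even length by definition.
\end{proof}

When the parity is wrong we increase the largest absolute value by one. Put
\[
S_N=\begin{cases}[1,N]&\text{if }N\equiv0,3\pmod4,\\ [1,N-1]\cup\{N+1\}&\text{if }N\equiv1,2\pmod4,\end{cases}
\]
and let $Z(m,n)$ denote a zero-sum $m\times n$ array with support $S_{mn}$. Since $mn+1\equiv-mn\pmod{2mn+1}$, every $Z(m,n)$ reduces to an $H(m,n)$. If $mn\equiv0,3\pmod4$, it is an integer $H(m,n)$. We can therefore work over $\ZZ$ throughout.

\begin{example}\label{small}
A $Z(3,3)$ and a $Z(3,4)$. The second is taken from {\rm\cite{ABD}}.
\[
\begin{array}{|c|c|c|}\hline
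5&-1&-4\\ \hline
-2&8&-6\\ \hline
-3&-7&10\\ \hline
\end{array}
\hspace{1in}
\begin{array}{|c|c|c|c|}\hline
1&2&3&-6\\ \hline
8&-12&-7&11\\ \hline
-9&10&4&-5\\ \hline
\end{array}
\]
\end{example}

The purpose of this paper is to give a short proof of the following theorem of Archdeacon, Boothby and Dinitz.

\begin{theorem}[\cite{ABD}]\label{main}
For all $m,n\ge3$,
\begin{enumerate}
\item an $H(m,n)$ exists;
\item an integer $H(m,n)$ exists if and only if $mn\equiv0,3\pmod4$;
\item an $H_s(m,n)$ exists if and only if $m$ and $n$ are both even.
\end{enumerate}
\end{theorem}

By the remarks above, it is enough to construct a $Z(m,n)$ for all $m,n\ge3$ that is shiftable when $m$ and $n$ are even.

The proof in \cite{ABD}, which is the only complete one we know of, has eight parametrized constructions for $m=3$, eight for $m=5$ and five for larger odd $m$. Many of its tiles were found by computer search, and their supports were verified by a program. Morini and Pellegrini \cite{MP} recover some of the integer cases within their work on arrays with empty cells. They use square Heffter arrays, and also zero-sum $h\times4$ blocks for odd $h\ne5$, which they obtain by rearranging the three-row tiles of \cite{ABD}.

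We assume no earlier result, but we borrow several ideas. Nested pairs are the basis of Skolem's sequences \cite{Sk}, and the gap in $S_N$ is the hook of O'Keefe's \cite{OK}. An integer $H(m,n)$ is a conservative labeling of $K_{m,n}$ in the sense of \cite{BBS}, and Goldfeder and Tey \cite{GT} likewise admit the label $N+1$ when labeling unions of stars. From \cite{ABD} we take shiftable tiles, the use of one sporadic tile to complete a family of Skolem triples, and the shape of the sets $T_r$ in Section~\ref{strips}. Our seeds are relatives of the variable tiles of that paper.

The saving comes from two further observations. The first is that the top row of a three-row array can be balanced independently of the difference between the other two rows. This settles $m=3$ in Section~\ref{3byn}. The second is that an array with lines of odd length, though never shiftable, can still be shifted if different entries move by different amounts. This settles all $m,n\ge4$ at once in Section~\ref{large}. Section~\ref{conclusion} puts the two cases together.

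%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Constructing $Z(3,n)$ for all $n\ge3$}\label{3byn}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Choosing signs}

Call a list of integers {\em balanced} if its sum can be made $0$ by changing some of the signs.

\begin{lemma}\label{greedy}
Let $1=a_1\le a_2\le\dots\le a_s$ be integers with even sum such that $a_{i+1}\le2a_i$ for all $i<s$. Then this list is balanced.
\end{lemma}

\begin{proof}
Choose signs for $a_s,a_{s-1},\dots,a_1$ in turn, each opposite to the sign of the running total (either sign if the total is $0$). By induction, once $a_i$ has been included the total is at most $a_i$ in absolute value. So the final total lies in $[-1,1]$, and it is even.
\end{proof}

\begin{lemma}\label{flip}
Let $B$ be a $3\times n$ array of integers whose columns have sum $0$ and whose two lower rows have equal sums. Then the top row of $B$ has even sum. If the top row is balanced, then some zero-sum $3\times n$ array has the same support as $B$.
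\end{lemma}

\begin{proof}
The row sums of any such array have the form $-2\sigma,\sigma,\sigma$. Replacing a column $(a,b,c)^T$ by $(-a,-c,-b)^T$ changes the sign of its top entry, but preserves its zero sum, its support and the difference $b-c$. Hence we may choose the signs in the top row freely while the row sums keep this form. If the top row then has sum $0$, so do the others.
\end{proof}

\subsection{The columns}

The {\em nest} on $[p,q]$ consists of the columns
\[
(y-x,\ x,\ -y)^T\qquad\text{with } p\le x<y\le q \text{ and } x+y=p+q .
\]
Its top entries are $q-p,\ q-p-2,\dots$, down to $1$ or $2$. Its lower rows have support $[p,q]$, less the midpoint if $q-p$ is even. Every column has sum $0$, and its second entry exceeds its third by the constant $p+q$. So if we take any even number of columns of a nest and exchange the two lower entries in half of them, the two lower rows have equal sums.

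\begin{theorem}\label{three}
There exists a $Z(3,n)$ for every $n\ge3$.
\end{theorem}

\begin{proof}
By Example~\ref{small} we may assume that $n\ge5$. In each case below we start from the nests on two intervals $I$ and $J$. Together they use each element of $S_{3n}$ once, apart from a few {\em missing} numbers. We delete at most three columns, listed by their absolute values, so that each nest keeps an even number of columns. The missing numbers and the deleted ones are arranged in a tile $A$ whose columns have sum $0$ and whose lower rows have the same sum $\sigma$.

Thus $A$ and the remaining columns, after the exchanges just described, form an array with support $S_{3n}$ to which Lemma~\ref{flip} applies. It remains to see that the support $R$ of its top row is balanced. The sum of $R$ is even. We may replace several terms of $R$ by a signed sum of them: this preserves the parity, and if the new list is balanced then so is $R$. In each case we reach a list that, once sorted, satisfies Lemma~\ref{greedy}.

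\medskip\noindent
{\boldmath$n=4k,\ k\ge2$.} Take $I=[4k+1,8k-1]$ and $J=[8k,12k-1]$. The missing numbers are $4k$, $6k$, $12k$. Delete $(2k,5k,7k)$ from the first nest, and let
\[
A=\begin{array}{|c|c|}\hline
-12k&-6k\\ \hline
7k&2k\\ \hline
5k&4k\\ \hline
\end{array}\ ,\qquad \sigma=9k.
\]
Here $R$ consists of $[1,4k-1]\setminus\{2k\}$ and $6k$, $12k$. Lemma~\ref{greedy} applies directly.

\medskip\noindent
{\boldmath$n=4k-1,\ k\ge2$.} Take $I=[4k,8k-2]$ and $J=[8k-1,12k-4]$. The missing numbers are $4k-1$, $6k-1$, $12k-2$. Delete $(2k,5k-1,7k-1)$ from the first nest and $(1,10k-3,10k-2)$ from the second, and let
\[
A=\begin{array}{|c|c|c|}\hline
-(12k-2)&-(4k-1)&10k-3\\ \hline
7k-1&6k-1&-(10k-2)\\ \hline
5k-1&-2k&1\\ \hline
\end{array}\ ,\qquad \sigma=3k.
\]
Here $R$ consists of $[2,4k-1]\setminus\{2k\}$ and $10k-3$, $12k-2$. Replace the last two terms by their difference $2k+1$, and replace $4k-2$ and $4k-1$ by their difference $1$.

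\medskip\noindent
{\boldmath$n=4k+2,\ k\ge1$.} Take $I=[4k+2,8k+3]$ and $J=[8k+4,12k+4]$. The missing numbers are $10k+4$, $12k+5$, $12k+7$. Delete $(1,6k+2,6k+3)$, $(3,6k+1,6k+4)$ and $(2k+3,5k+1,7k+4)$ from the first nest, and let
\[
A=\begin{array}{|c|c|c|c|}\hline
-(12k+5)&-(12k+7)&-1&6k+1\\ \hline
7k+4&2k+3&6k+3&-(6k+4)\\ \hline
5k+1&10k+4&-(6k+2)&3\\ \hline
\end{array}\ ,\qquad \sigma=9k+6.
\]
Here $R$ consists of $[1,4k+1]\setminus\{3,2k+3\}$ and $6k+1$, $12k+5$, $12k+7$. Replace the last two terms by their difference $2$.

\medskip\noindent
{\boldmath$n=4k+1,\ k\ge1$.} Take $I=[4k+2,8k+1]$ and $J=[8k+4,12k+2]$. The missing numbers are $4k$, $4k+1$, $8k+2$, $8k+3$, $10k+3$, $12k+3$. Delete $(1,6k+1,6k+2)$ and $(2k+1,5k+1,7k+2)$ from the first nest and $(2,10k+2,10k+4)$ from the second, and let
\[
A=\begin{array}{|c|c|c|c|c|}\hline
-(12k+3)&-(2k+1)&-(4k+1)&-(8k+3)&2\\ \hline
7k+2&6k+1&10k+3&1&-(10k+4)\\ \hline
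5k+1&-4k&-(6k+2)&8k+2&10k+2\\ \hline
\end{array}\ ,\qquad \sigma=13k+3.
\]
Here $R$ consists of $[2,4k-1]$ and $4k+1$, $8k+3$, $12k+3$. Replace the last three terms by $(4k+1)+(8k+3)-(12k+3)=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Constructing $Z(m,n)$ for all $m,n\ge4$}\label{large}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We put a small array in one corner and fill the other cells with zero-sum strips of width four. Our strips of odd length need some of the smallest numbers, so the entries in the corner will be moved up to make room for them.

\subsection{Strips}\label{strips}

For $r\ge0$ and $p,q\ge2r+2$, let $T_r(p,q)$ consist of the twelve numbers
\[
[4r+1,4r+4],\qquad x-2r-1,\quad x-2r,\quad x+2r+1,\quad x+2r+2\qquad(x=p,q).
\]
As $r$ runs from $0$ to $t-1$, these numbers run once through each of the intervals
\begin{equation}\label{gaps}
[1,4t],\qquad[p-2t+1,\,p+2t],\qquad[q-2t+1,\,q+2t].
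\end{equation}

\begin{lemma}\label{strip}
Let $h\ge4$ and $f\ge0$. If $h$ is even, there is a shiftable zero-sum $h\times4$ array with support $[f+1,f+4h]$. If $h$ is odd, there is a zero-sum $h\times4$ array whose support consists of $[f+1,f+4h-12]$ and any given $T_r(p,q)$.
\end{lemma}

\begin{proof}
The shiftable array
\[
U=\begin{array}{|c|c|c|c|}\hline
2&-3&-6&7\\ \hline
-1&4&5&-8\\ \hline
\end{array}
\]
has support $[1,8]$, row sums $0$ and column sums $e=(1,1,-1,-1)$. Write $h=2\ell$ or $h=2\ell+5$, and stack the arrays $U_j=(-1)^jU\pm(f+8j)$ for $0\le j<\ell$. If $h$ is odd, put $c=f+8\ell$ and append the zero-sum array
\[
V=\begin{array}{|c|c|c|c|}\hline
p-2r&-(p-2r-1)&q-2r-1&-(q-2r)\\ \hline
-(p+2r+1)&p+2r+2&-(q+2r+2)&q+2r+1\\ \hline
4r+4&-(4r+1)&c+3&-(c+6)\\ \hline
-(c+4)&c+5&4r+2&-(4r+3)\\ \hline
c+1&-(c+7)&-(c+2)&c+8\\ \hline
\end{array}\ .
\]
The result has the required support and row sums. Its column sums are $0$ if $\ell$ is even and $e$ if $\ell$ is odd. In the latter case subtract $e$ from the top row of $U_1$ (for even $h$) or of $V$ (for odd $h$). This only exchanges the absolute values of the first two entries of that row, and those of the last two. The signs, the support and the row sum are unchanged.
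\end{proof}

\subsection{Seeds}

Let $B$ be a $Z(m_0,n_0)$ and put $M=m_0n_0$. Choose $u,v,w\in[0,M]$, all less than $M$ if $M\equiv1,2\pmod4$. The {\em weight} $\wt(x)$ of an integer $x$ is the number of terms of the list $0,u,v$ that are less than $|x|$. We call $B$ a {\em seed}, with {\em thresholds} $(u,v,w)$, if in every line
\begin{itemize}
\item[(a)] the positive entries and the negative entries have the same total weight, and
\item[(b)] there are as many entries greater than $w$ as entries less than $-w$.
\end{itemize}
We count the empty $m_0\times0$ array as a seed with thresholds $(0,0,0)$.

\begin{lemma}\label{stretch}
Suppose there is an $m_0\times n_0$ seed, and let $M=m_0n_0$. Let $a,g\ge0$ be integers such that $N=M+3a+g$ is congruent to $M$ modulo $4$. Then $S_N$ can be partitioned into $[1,a]$, two more intervals of $a$ numbers, one interval of $g$ numbers, and the support of a zero-sum $m_0\times n_0$ array with the same signs as the seed.
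\end{lemma}

\begin{proof}
For $x\ge0$ define
\[
\varphi(x)=\begin{cases}x+a\wt(x)&\text{if }x\le w,\\ x+a\wt(x)+g&\text{if }x>w,\end{cases}
\]
and put $\varphi(-x)=-\varphi(x)$. By (a) and (b), applying $\varphi$ to every entry of the seed gives a zero-sum array. As $x$ increases from $0$ to $M+1$, the value $\varphi(x)$ increases from $0$ to $N+1$. It skips $a$ consecutive numbers after each of $x=0,u,v$ and $g$ consecutive numbers after $x=w$ (the skips add up where these points coincide), and it skips nothing else. So $[1,N]\setminus\varphi([1,M])$ splits into four intervals as stated. If $M\equiv1,2\pmod4$, then $u,v,w<M$, so $\varphi(M)=N$ and $\varphi(M+1)=N+1$. In every case, therefore, $\varphi(S_M)$ is the complement of these four intervals in $S_N$.
\end{proof}

\begin{lemma}\label{seeds}
There are seeds of sizes $3\times5$, $3\times6$, $3\times7$, $5\times5$ and $5\times6$, and there is a shiftable seed of size $6\times6$.
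\end{lemma}

\begin{proof}
The seeds are displayed below, each above its thresholds $(u,v,w)$. Subscripts give the weights, so that (a) and (b) can be read off line by line. In the last array every weight is $1$.
{\small
\[
\begin{array}{|c|c|c|c|c|}\hline
5_1&11_2&-13_3&3_1&-6_1\\ \hline
-14_3&4_1&12_2&-10_2&8_2\\ \hline
9_2&-15_3&1_1&7_1&-2_1\\ \hline
\multicolumn{5}{c}{(7,12,15)}
\end{array}
\qquad
\begin{array}{|c|c|c|c|c|c|}\hline
5_1&-2_1&-14_2&13_2&-19_3&17_3\\ \hline
7_1&-9_1&6_1&-3_1&15_2&-16_2\\ \hline
-12_2&11_2&8_1&-10_1&4_1&-1_1\\ \hline
\multicolumn{6}{c}{(10,16,14)}
\end{array}
\]
\[
\begin{array}{|c|c|c|c|c|c|c|}\hline
6_1&-12_2&10_1&5_1&-4_1&2_1&-7_1\\ \hline
8_1&3_1&-11_2&13_2&-16_2&-19_3&22_3\\ \hline
-14_2&9_1&1_1&-18_3&20_3&17_2&-15_2\\ \hline
\multicolumn{7}{c}{(10,17,7)}
\end{array}
\qquad
\begin{array}{|c|c|c|c|c|}\hline
12_2&-4_1&-7_1&1_1&-2_1\\ \hline
-8_1&24_3&-18_2&-11_2&13_2\\ \hline
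-6_1&-19_2&26_3&9_1&-10_1\\ \hline
5_1&20_2&-23_3&15_2&-17_2\\ \hline
-3_1&-21_2&22_3&-14_2&16_2\\ \hline
\multicolumn{5}{c}{(10,21,17)}
\end{array}
\]
\[
\begin{array}{|c|c|c|c|c|c|}\hline
-6_1&8_1&11_1&-12_1&3_1&-4_1\\ \hline
1_1&-2_1&7_1&-5_1&27_2&-28_2\\ \hline
9_1&-10_1&15_1&-16_1&-29_3&31_3\\ \hline
17_1&-18_1&-14_1&13_1&25_2&-23_2\\ \hline
-21_2&22_2&-19_2&20_2&-26_2&24_2\\ \hline
\multicolumn{6}{c}{(18,28,26)}
\end{array}
\qquad
\begin{array}{|c|c|c|c|c|c|}\hline
3&-1&13&-14&23&-24\\ \hline
-4&2&-15&16&-27&28\\ \hline
7&-5&17&-18&31&-32\\ \hline
-8&6&26&-25&-29&30\\ \hline
11&-12&-19&21&35&-36\\ \hline
-9&10&-22&20&-33&34\\ \hline
\multicolumn{6}{c}{(36,36,36)}
\end{array}
\]
}
\end{proof}

\subsection{Assembling the array}

\begin{theorem}\label{four}
There exists a $Z(m,n)$ for all $m,n\ge4$. If $m$ and $n$ are even, it can be taken to be shiftable.
\end{theorem}

\begin{proof}
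The sizes in Lemma~\ref{seeds} represent all six unordered pairs of nonzero residues modulo $4$, and the empty $m\times0$ seed serves when $4$ divides $n$. So, after interchanging $m$ and $n$ if necessary, we have an $m_0\times n_0$ seed for which $m-m_0$ and $n-n_0$ are nonnegative multiples of $4$. Divide the $m\times n$ grid into an $m_0\times n_0$ corner, $(m-m_0)/4$ strips of size $4\times n_0$ below it, and $(n-n_0)/4$ strips of size $m\times4$ to the right. Each strip has {\em length} $h=n_0$ or $h=m$ respectively. In either case $h\ge4$, since the empty seed has no strips below it.

Let $t$ be the number of strips of odd length. Put $a=4t$ and $g=mn-m_0n_0-12t$. Then $g$ is the sum, over all strips, of $4h$ for a strip of even length $h$ and $4h-12$ for a strip of odd length $h$. Apply Lemma~\ref{stretch} with $N=mn$, and place the array it provides in the corner. What is left of $S_{mn}$ is an interval of $g$ numbers and three intervals of the form (\ref{gaps}), with $p,q\ge2t$. Cut the former into one subinterval of $4h$ or $4h-12$ numbers for each strip. Cut the latter into $T_0(p,q),\dots,T_{t-1}(p,q)$, and give one of these sets to each strip of odd length. By Lemma~\ref{strip}, transposed where necessary, each strip can be filled with a zero-sum array on the numbers it has been given. The result is a $Z(m,n)$.

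If $m$ and $n$ are even, then the seed is empty or $6\times6$, and all strips have even length. Every piece is then shiftable, and hence so is the whole array.
\end{proof}

\begin{example}
A $Z(5,9)$. Stretching the $5\times5$ seed with $a=4$ and $g=8$ frees the intervals $[1,4]$, $[15,18]$, $[38,41]$ and $[26,33]$, which fill one strip.
\[
\begin{array}{|c|c|c|c|c||c|c|c|c|}\hline
20&-8&-11&5&-6&16&-15&38&-39\\ \hline
-12&44&-34&-19&21&-17&18&-41&40\\ \hline
-10&-35&46&13&-14&4&-1&28&-31\\ \hline
9&36&-43&23&-25&-29&30&2&-3\\ \hline
-7&-37&42&-22&24&26&-32&-27&33\\ \hline
\end{array}
\]
Reading $46$ as $-45$ gives an $H(5,9)$ over $\ZZ_{91}$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The table shows where a $Z(m,n)$ is constructed for each $m,n\ge3$.

\begin{center}
\begin{tabular}{|l|l|}\hline
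$m=3$ or (by transposing) $n=3$&Theorem~\ref{three}\\ \hline
$m,n\ge4$; shiftable if both are even&Theorem~\ref{four}\\ \hline
\end{tabular}
\end{center}

Each of these arrays reduces modulo $2mn+1$ to an $H(m,n)$. It is an integer $H(m,n)$ if $mn\equiv0,3\pmod4$, and an $H_s(m,n)$ if $m$ and $n$ are even. Together with Lemma~\ref{necessary}, this proves all three parts of Theorem~\ref{main}.

The proof gives slightly more when $mn\equiv1,2\pmod4$. Replacing the entry $\pm(mn+1)$ by $\mp mn$ yields a Heffter array with support $[1,mn]$ in which all lines, except for one row and one column, have sum $0$ over the integers.

\begin{thebibliography}{9}

\bibitem{A} D.~S. Archdeacon, Heffter arrays and biembedding graphs on surfaces, {\em Electron. J. Combin.} {\bf 22} (2015), \#P1.74.

\bibitem{ABD} D.~S. Archdeacon, T. Boothby and J.~H. Dinitz, Tight Heffter arrays exist for all possible values, {\em J. Combin. Des.} {\bf 25} (2017), 5--35. Full details in the accompanying research report, arXiv:1509.00430.

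\bibitem{BBS} D.~W. Bange, A.~E. Barkauskas and P.~J. Slater, Conservative graphs, {\em J. Graph Theory} {\bf 4} (1980), 81--91.

\bibitem{DM} J.~H. Dinitz and A.~R.~W. Mattern, Biembedding Steiner triple systems and $n$-cycle systems on orientable surfaces, {\em Australas. J. Combin.} {\bf 67} (2017), 327--344.

\bibitem{GT} I.~A. Goldfeder and J. Tey, A note on conservative galaxies, Skolem systems, cyclic cycle decompositions, and Heffter arrays, {\em Discrete Math.} {\bf 341} (2018), 2519--2528.

\bibitem{MP} F. Morini and M.~A. Pellegrini, Rectangular Heffter arrays: a reduction theorem, arXiv:2107.08857.

\bibitem{OK} E.~S. O'Keefe, Verification of a conjecture of Th.~Skolem, {\em Math. Scand.} {\bf 9} (1961), 80--82.

\bibitem{PD} A. Pasotti and J.~H. Dinitz, A survey of Heffter arrays, arXiv:2209.13879.

\bibitem{Sk} Th. Skolem, On certain distributions of integers in pairs with given differences, {\em Math. Scand.} {\bf 5} (1957), 57--68.

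\end{thebibliography}

\end{document}
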